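# Optimal frequency regulation in meshed nonlinear power networks including transmission constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volatile renewable generation makes congestion change on the time scale of frequency control. We propose a consensus-based optimal Load Frequency Control scheme that enforces line and generator limits on meshed networks with sinusoidal power flows, where the dispatch problem is nonconvex. The controllers average nodal prices with weights equal to the measured synchronizing coefficients and use no load data. The turbine-governors may be stable linear systems of any order, the costs are general, and the lines may have small losses. An exact augmented Lagrangian of the dispatch problem serves as Lyapunov function. For almost all values of the limits, we prove convergence to nominal frequency and to the Karush–Kuhn–Tucker points of the dispatch problem. This holds, with suitable gains, on any compact set of states from which decentralized integral control settles with a moderate overload. For self-sufficient control areas with first- or second-order turbine-governors, a high-gain version converges from every initial state and for arbitrary losses.

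## I. Introduction

Load Frequency Control (LFC) restores the nominal frequency after generation and demand have drifted apart. A slower dispatch layer decides which generators should supply the correction and whether the lines can carry it [3]. With volatile generation a dispatch is soon outdated, and this has led to *optimal* LFC, in which one feedback loop performs both tasks. The question of whether such a loop keeps the network stable goes back to [2].

Existing distributed schemes are of primal-dual or of consensus type. Primal-dual schemes handle line limits when the dispatch problem is convex, as it is for linearized flows [4]–[6] and for sinusoidal flows on trees [7], [8]. Consensus schemes average marginal costs and need no load data [9]. Trip and De Persis [1] showed that they tolerate non-passive second-order turbine-governors, locally and for quadratic costs. They left open whether a consensus-based controller can treat general convex costs together with transmission and generator constraints, and how large its region of attraction is. Later work covers higher-order turbine-governors [10], and strongly convex costs with generator barriers under a low-gain condition [11], both without line limits.

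To our knowledge, no distributed frequency controller of either type has been proved to solve the line-constrained dispatch on a meshed network with sinusoidal flows. This problem is nonconvex, and even its feasibility is NP-hard [12]. Feedback optimization [13] does treat nonconvex problems. However, the non-local result of [14] concerns a static plant and solves a system-wide quadratic program at each step, and the recent nonconvex convergence results of [15], [16] are local.

*Main contributions.* We answer both questions of [1] on the meshed nonlinear network, with optimality understood in the Karush–Kuhn–Tucker (KKT) sense.

1. We give a neighbour-to-neighbour controller and a Lyapunov function that is not centred at any equilibrium. The gain bounds depend on local data and on one constant measuring the independence of active constraints, and not otherwise on the network (Theorem 1).
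2. Take a compact set of states from which decentralized integral control settles with an overload below a positive threshold. With suitable gains, every solution from this set approaches the KKT points, and all limits are met exactly in the limit (Theorem 2).
3. For self-sufficient control areas, convergence to the KKT points holds from every initial state and for arbitrary losses (Theorem 3).
4. If the KKT points are nondegenerate, almost every such solution converges to a strict local minimizer (Corollary 1). For lossless lines and convex costs, we bound the distance from global optimality and give conditions under which it is zero (Lemma 2).

The key observation is that a network under decentralized integral control responds to slow setpoint changes through a matrix with positive definite symmetric part. If prices are averaged with the transposed power flow Jacobian, the network therefore performs a preconditioned descent on the true cost.

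Several ingredients are borrowed. Price dynamics with a network Laplacian and line tolls appear for linearized flows in [4]. The potential created by integral control is from [9], and the cross term in the energy function is as in [17]. The multiplier update is that of [18], adding a squared KKT residual to an augmented Lagrangian is due to [19], and capped multipliers are used in discrete time in [20]. Fast and slow Lyapunov functions are combined as in [21].

Section II gives the model and Section III the dispatch problem. Section IV proves a dissipation property of the network. Section V presents the controller and the main results. Section VI works out two examples, and Section VII concludes.

## II. Power network model

We use the structure-preserving model of [22] with constant voltages, and add line losses. The network is a connected graph with $n$ buses and incidence matrix $\mathcal B$. The buses are divided into generators $\mathcal V_g\neq\emptyset$ and loads $\mathcal V_l$, and subscripts $g,l$ select the corresponding components. The voltage angles are $\delta\in\mathbb R^n$, and $\eta=\mathcal B^T\delta$. Boundedness, compactness and convergence of angles are understood modulo uniform rotation. We write $|\cdot|$ for the Euclidean norm and $\circ$ for the entrywise product.

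Bus $i$ sends the power $p_{ij}(\delta_i-\delta_j)$ into line $k=\{i,j\}$, where

$$p_{ij}(x)=\gamma_k f(x)+\psi_k(1-\cos x),\qquad \gamma_k>0,\quad\psi_k\ge0. \tag{1}$$

The physical network has $f=\sin$. It will be useful to admit every smooth odd $f$ with $|f'|\le1$ and $|f''|\le1$. Let $P_{e,i}(\delta)=\sum_{j\in\mathcal N_i}p_{ij}(\delta_i-\delta_j)$, where $\mathcal N_i$ is the set of neighbours of $i$. The network dynamics are

$$\dot\delta=\omega,\qquad M\dot\omega=-D\omega-P_e(\delta)-P_d+P_m. \tag{2}$$

The demand $P_d\in\mathbb R^n$ is constant and unknown, and absorbs the constant part of the losses. The matrices $M,D$ are diagonal. We have $D_i>0$ everywhere, $M_i>0$ at generators, and $M_i=P_{mi}=0$ at loads.

The turbine-governor at $i\in\mathcal V_g$ is

$$\dot\xi_i=A_i\xi_i+b_i(\theta_i-d_i\omega_i),\qquad P_{mi}=c_i^T\xi_i. \tag{3}$$

Here $A_i$ is Hurwitz, and $G_i(s)=c_i^T(sI-A_i)^{-1}b_i$ satisfies $G_i(0)=1$. The setpoint $\theta_i$ is the control input. The droop gain $d_i$ can be adjusted by adding proportional frequency feedback. We assume neither passivity nor minimum phase.

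The power flow Jacobian is

$$L(\delta)=\frac{\partial P_e}{\partial\delta}=L_0(\delta)+L_1(\delta),\qquad L_0=\mathcal B\,\mathrm{diag}(\gamma_kf'(\eta_k))\,\mathcal B^T.$$

The absolute row and column sums of the loss part $L_1$, and hence its spectral norm, are at most

$$\ell=2\max_i\sum_{k\ni i}\psi_k .$$

**Remark 1 (Control areas).** If $\mathcal V_l=\emptyset$, each bus represents an area with its own demand. This is the multi-area model of automatic generation control.

## III. Steady state and optimality

At nominal frequency the angles lie in $\mathcal M=\{\delta:(P_e(\delta)+P_d)_l=0\}$, and the generation is $P(\delta)=(P_e(\delta)+P_d)_g$. At constant voltages, a current limit on a line is a bound on $|\eta_k|$. The dispatch problem is therefore

$$\begin{aligned}\min_{\delta\in\mathcal M}\quad&J(\delta)=\sum_{i\in\mathcal V_g}C_i(P_i(\delta))\\ \text{s.t.}\quad&|\eta_k|\le\eta_k^{\max},\qquad P_i^{\min}\le P_i(\delta)\le P_i^{\max},\end{aligned} \tag{4}$$

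with $0<\eta_k^{\max}<\pi/2$ and $P_i^{\min}<P_i^{\max}$.

**Assumption 1 (Costs).** Each $C_i$ is bounded below and has a bounded Lipschitz derivative on $\mathbb R$.

Any cost with a Lipschitz derivative on $[P_i^{\min},P_i^{\max}]$ has such an extension. Convexity is not required.

We collect the constraint functions

$$h_k^\pm=\pm\eta_k-\eta_k^{\max},\qquad h_i^+=P_i-P_i^{\max},\qquad h_i^-=P_i^{\min}-P_i$$

in a vector $h(\eta,P)$ with components $h_\alpha$, and write $h(\delta)=h(\mathcal B^T\delta,P(\delta))$. A multiplier vector $y$ defines line tolls $\mu_k(y)=y_k^+-y_k^-$ and generator surcharges $\nu_i(y)=y_i^+-y_i^-$.

Suppose that the load block $L_{ll}$ is invertible on $\mathcal M$, as will follow from Assumption 3. Then $\mathcal M$ is a smooth manifold. Define the nodal prices $\lambda^\circ(\delta,y)$ and the reduced gradient $g^\circ(\delta,y)$ by

$$g^\circ=L(\delta)^T\lambda^\circ+\mathcal B\mu(y),\qquad \lambda_i^\circ=C_i'(P_i(\delta))+\nu_i(y)\ \ (i\in\mathcal V_g),\qquad g_l^\circ=0. \tag{5}$$

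The last equation determines $\lambda_l^\circ$. Along a curve in $\mathcal M$ we have $(L\dot\delta)_l=0$, so for fixed $y$

$$\frac{d}{dt}\big(J(\delta)+y^Th(\delta)\big)=g^\circ(\delta,y)^T\dot\delta. \tag{6}$$

Hence $(\delta,y)$ is a KKT pair of (4) when $\delta$ is feasible, $y\ge0$, $y\circ h=0$ and $g^\circ=0$.

Our multipliers are confined to a box $\mathcal Y=\prod_\alpha[0,Y_\alpha]$ with price caps $Y_\alpha>0$. Let $\varphi(x)=\min\{\max\{x,0\},1\}$, and define the residual

$$\mathcal R(\delta,y)=\big(g^\circ(\delta,y),\ \varphi(-h(\delta))\circ y,\ \varphi(h(\delta))\circ(Y-y)\big). \tag{7}$$

We call $(\delta,y)\in\mathcal M\times\mathcal Y$ *stationary* if $\mathcal R(\delta,y)=0$. This is the first-order condition for the exact penalty function

$$F(\delta)=J(\delta)+\sum_\alpha Y_\alpha\max\{h_\alpha(\delta),0\}.$$

A stationary pair with feasible $\delta$ is a KKT pair. At a stationary pair, every violated constraint has its multiplier at the cap.

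Both $g^\circ$ and $\mathcal R$ are affine in $y$. Denote their linear parts by $S_0(\delta)$ and $S(\delta)$. These do not depend on the costs or the caps, and

$$|S(\delta)x|^2=|S_0(\delta)x|^2+\sum_\alpha\varphi(|h_\alpha(\delta)|)^2x_\alpha^2 .$$

By (6), $S(\delta)$ is injective exactly when the constraints with $h_\alpha(\delta)=0$ have linearly independent differentials on $\mathcal M$.

**Definition 1 (Regularity).** A point $\delta\in\mathcal M$ is regular if $S(\delta)$ is injective. A set $\mathcal D\subset\mathcal M$ is $\varsigma$-regular, with $\varsigma>0$, if $|S(\delta)x|^2\ge\varsigma|x|^2$ for all $\delta\in\mathcal D$ and all $x$.

Regularity is generic, by the argument of [23].

**Lemma 1 (Generic limits).** *Fix $P_d$. For almost every choice of the limits in (4), every compact subset of $\mathcal M$ is $\varsigma$-regular for some $\varsigma>0$. If $\mathcal V_l=\emptyset$ and $f=\sin$, the same holds for the whole of $\mathcal M=\mathbb R^n$.*

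*Proof.* Let $I$ be a set of constraints containing at most one per line and one per generator. Consider the smooth map $\mathcal M\to\mathbb R^I$ formed by the corresponding quantities $\pm\eta_k$, $\pm P_i$. By Sard's theorem its critical values form a null set. Exclude all limits for which, for some $I$, the vector of bounds is a critical value, possibly after adding integer multiples of $2\pi$ to its line entries. The excluded set is null. For the remaining limits every point is regular, and the first claim follows from continuity of $S$.

For the second claim, suppose $S(\delta^j)x^j\to0$ with $|x^j|=1$. Along a subsequence, $x^j\to x$ and $\delta^j\to\delta$ modulo $2\pi$ in each component. For $\alpha$ in the support of $x$ we have $h_\alpha(\delta^j)\to0$. The support is therefore a set $I$ as above, with $h_\alpha(\delta)=0$ for its generator constraints and $h_\alpha(\delta)\in2\pi\mathbb Z$ for its line constraints. Periodicity of $S_0$ gives $S_0(\delta)x=0$. Such limits were excluded. ∎

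In view of [12], one cannot expect a controller to find a global minimizer in all cases. The next lemma shows how much can be lost at a KKT point.

**Lemma 2 (Optimality gap).** *Let $f=\sin$ and $\ell=0$, and let each $C_i$ be convex with modulus $q\ge0$ between its limits. Let $\delta^*$ be a KKT point with prices $\lambda$, and put $\varpi=\mathcal B^T\lambda$. Then every feasible $\delta$ satisfies*

$$J(\delta^*)-J(\delta)\le\sum_k\gamma_k(\eta_k^{\max})^3|\varpi_k|. \tag{8}$$

*Moreover, $\delta^*$ is a global minimizer if the graph is a tree, if no line limit is active, or if*

$$\|\varpi\|_\infty\sin\eta_0\le q\Lambda_2\cos^2\eta_0. \tag{9}$$

*Here $\eta_0=\max_k\eta_k^{\max}$, and $\Lambda_2$ is the second smallest eigenvalue of $\mathcal B\,\mathrm{diag}(\gamma)\mathcal B^T$.*

*Proof.* Let $\Delta$ denote the value at $\delta$ minus the value at $\delta^*$. Complementarity gives $\nu_i\Delta P_i\le0$ and $\mu_k\Delta\eta_k\le0$. By convexity,

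$$\Delta J\ge\frac q2|\Delta P|^2+\sum_k\gamma_k\varpi_k\,\Delta\sin\eta_k. \tag{10}$$

Stationarity reads $\mathcal B(\gamma\circ\cos\eta^*\circ\varpi+\mu)=0$. On a tree this gives $\varpi_k\Delta\eta_k\ge0$ for each $k$, so $\Delta J\ge0$. If no line limit is active, then $L_0\lambda=0$, so $\varpi=0$ and again $\Delta J\ge0$.

In general, multiplying stationarity by $\Delta\delta$ gives $\sum_k\gamma_k\varpi_k\cos\eta_k^*\,\Delta\eta_k\ge0$. With $\tau_k=\Delta\sin\eta_k-\cos\eta_k^*\,\Delta\eta_k$, inequality (10) becomes

$$\Delta J\ge\frac q2|\Delta P|^2-\sum_k\gamma_k|\varpi_k||\tau_k|.$$

Since $|\tau_k|\le2\eta_k^{\max}(1-\cos\eta_k^{\max})\le(\eta_k^{\max})^3$, we obtain (8).

Also $|\tau_k|\le\frac12\sin\eta_0\,(\Delta\eta_k)^2$. The sum $Z=\sum_k\gamma_k(\Delta\eta_k)^2$ satisfies

$$Z\cos\eta_0\le\Delta\delta^T\Delta P_e\le\sqrt{Z/\Lambda_2}\,|\Delta P|.$$

Thus $Z\le|\Delta P|^2/(\Lambda_2\cos^2\eta_0)$, and (9) gives $\Delta J\ge0$. ∎

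The bound (8) is a fraction of order $\eta_0^2$ of the line capacities valued at the price differences across them.

## IV. An incremental dissipation property of the power network

We first close a decentralized integral loop at every generator,

$$\dot\theta_i=-\kappa_i\omega_i+v_i,\qquad\kappa_i>0, \tag{11}$$

and leave $v$ as a free input. At loads we put $\theta_i=\kappa_i=v_i=0$. Let $K=\mathrm{diag}(\kappa_i)$ and

$$\Theta_i(s)=d_iG_i(s)+\kappa_i\frac{G_i(s)-1}{s}.$$

**Assumption 2 (Local loops).** There is $\beta>0$ such that $D_i>\beta$ at all buses and

$$D_i+\mathrm{Re}\,\Theta_i(s)>\beta\big(1+|\Theta_i(s)|^2\big)$$

for all $i\in\mathcal V_g$ and all imaginary $s$.

Such a $\beta$ exists exactly when $D_i+\mathrm{Re}\,\Theta_i>0$ on the imaginary axis for every generator. Every stable turbine-governor satisfies this for small $d_i$ and $\kappa_i$. If the existing droop satisfies $D_i+d_i\,\mathrm{Re}\,G_i>0$, it suffices to take $\kappa_i$ small.

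Put $\tilde b_i=d_ib_i+\kappa_iA_i^{-1}b_i$, so that $\Theta_i(s)=c_i^T(sI-A_i)^{-1}\tilde b_i$. By the strict Kalman–Yakubovich–Popov lemma [24], Assumption 2 yields symmetric matrices $X_i$ and a number $\beta'>0$ such that, for all $z_i,\omega_i$,

$$z_i^TX_i(A_iz_i-\tilde b_i\omega_i)+\omega_ic_i^Tz_i-D_i\omega_i^2\le-\beta\big(\omega_i^2+(c_i^Tz_i)^2\big)-\beta'|z_i|^2. \tag{12}$$

Setting $\omega_i=0$ shows that $X_i\succ0$, because $A_i$ is Hurwitz.

**Assumption 3 (Network).** There is $\sigma>0$ such that, for all $\delta$,

$$K+L_0(\delta)\succeq2\sigma I,\qquad\|(L_0(\delta)_{ll})^{-1}\|_\infty\le\frac1{2\sigma}. \tag{13}$$

The second inequality is void if $\mathcal V_l=\emptyset$. With $\bar M=\max_i M_i$ and $\bar D=\max_i D_i$, the losses satisfy

$$\ell\le\ell^*:=\frac{\beta\sigma}{\sqrt{8(\sigma\bar M+\bar D^2+1)}}. \tag{14}$$

Since $\ell^*<\sigma$, Assumption 3 implies

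$$x^T(K+L)x\ge\sigma|x|^2,\qquad\|L_{ll}^{-1}\|_2\le\frac1\sigma,\qquad\|(L_{ll}^T)^{-1}\|_\infty\le\frac1\sigma. \tag{15}$$

Condition (13) does not hold for $f=\sin$ with small $K$. We return to that case in Section V-C, using the following lemma.

**Lemma 3 (Size-independent $\sigma$).** *Suppose that $0<\underline\gamma\le\gamma_kf'\le\overline\gamma$ on all lines and $\kappa_i\ge\underline\kappa>0$ at all generators. Suppose also that every bus has at most $n_0$ neighbours and is at most $n_1\ge1$ lines away from a generator. Then (13) holds with $\sigma$ depending only on $\underline\gamma,\overline\gamma,\underline\kappa,n_0,n_1$.*

*Proof.* Let $m_i$ be the distance from bus $i$ to $\mathcal V_g$. Put

$$u_i=1-t_0t_1^{m_i},\qquad t_0=\frac{\underline\kappa}{2(\underline\kappa+n_0\overline\gamma)},\qquad t_1=\frac{\underline\gamma}{2(\underline\gamma+n_0\overline\gamma)}.$$

At a generator,

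$$((K+L_0)u)_i\ge\underline\kappa(1-t_0)-n_0\overline\gamma t_0=\underline\kappa/2.$$

A load bus has a neighbour at distance $m_i-1$, so there

$$((K+L_0)u)_i\ge t_0t_1^{m_i-1}\big(\underline\gamma(1-t_1)-n_0\overline\gamma t_1\big)=t_0t_1^{m_i-1}\underline\gamma/2.$$

Thus $(K+L_0)u\ge2\sigma\mathbb 1$ with $4\sigma=\min\{\underline\kappa,t_0t_1^{n_1-1}\underline\gamma\}$. The off-diagonal entries are nonpositive, so also $(L_0)_{ll}u_l\ge2\sigma\mathbb 1$. Both matrices are therefore nonsingular M-matrices. Since $0<u_i\le1$, their inverses have $\infty$-norm at most $1/(2\sigma)$. As $K+L_0$ is symmetric and positive semidefinite, (13) follows. ∎

We call the following quantities the *local bounds*:

- the maximal degree and the numbers $\sigma,\beta,\beta'$;
- upper bounds on $\gamma_k$, $\kappa_i$, $Y_\alpha$, $|A_i^{-1}b_i|$, $|C_i'|$ and the Lipschitz constants of $C_i'$;
- positive upper and lower bounds on $D_i$, on the generator inertias and on the eigenvalues of $X_i$.

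Constants in $O(\cdot)$ depend only on the local bounds. For example, $\|L\|$ and $\|\mathcal B\|$ are $O(1)$.

By (15), the map $\delta\mapsto P_e(\delta)+K\delta$ is strongly monotone, and hence a diffeomorphism of $\mathbb R^n$. Define $\bar\delta$ as a function of the state by

$$P_e(\bar\delta)+K\bar\delta=\theta+K\delta-P_d. \tag{16}$$

This is the operating point at which the network would settle if $v$ were switched off. The controllers do not know it. With $e=\delta-\bar\delta$, equations (11) and (16) give

$$\bar\delta\in\mathcal M,\qquad\theta_g-P(\bar\delta)=-(Ke)_g,\qquad\dot{\bar\delta}=(K+L(\bar\delta))^{-1}v. \tag{17}$$

Let $z_i=\xi_i+A_i^{-1}b_i\theta_i$ and $\chi_1=(e,\omega,z)$.

**Lemma 4 (Incremental dissipation).** *Under Assumptions 2 and 3 there is a function $W_1$ of the state, with $W_1=O(|\chi_1|^2)$ and $|\chi_1|^2=O(W_1)$, such that along (2), (3), (11)*

$$\dot W_1\le-\sigma_0W_1+O(|v|^2).$$

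*The constant $\sigma_0>0$ depends only on the local bounds.*

*Proof.* Let $\zeta_i=c_i^Tz_i$ at generators and $\zeta_i=0$ at loads. Since $G_i(0)=1$, we have $P_m=\theta+\zeta$. The dynamics become

$$\dot z_i=A_iz_i-\tilde b_i\omega_i+A_i^{-1}b_iv_i,\qquad M\dot\omega=-D\omega+\zeta-\tilde P,$$

where $\tilde P=P_e(\delta)-P_e(\bar\delta)+Ke$. Put

$$U(\delta)=\frac12\delta^TK\delta+\sum_k\gamma_k\int_0^{\eta_k}f(x)\,dx .$$

Then $\tilde P=\nabla U(\delta)-\nabla U(\bar\delta)+\tilde P_1$ with $|\tilde P_1|\le\ell|e|$, and $e^T\tilde P\ge\sigma|e|^2$. Define

$$W_1=\frac12\omega^TM\omega+\frac12\sum_iz_i^TX_iz_i+U(\delta)-U(\bar\delta)-\nabla U(\bar\delta)^Te+a\,e^TM\omega,$$

with $a=\beta/(2N_1)$ and $N_1=\bar M+(\bar D^2+1)/\sigma$.

The Bregman term of $U$ is at least $\sigma|e|^2$. Since $N_1^2\ge4\bar M\bar D^2/\sigma$ and $\beta<\bar D$, we have $a^2\bar M\le\sigma/16$. Hence

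$$|a\,e^TM\omega|\le\tfrac14\omega^TM\omega+\tfrac\sigma{16}|e|^2.$$

Moreover $\omega_l=-D_l^{-1}\tilde P_l=O(|e|)$. This proves the two bounds on $W_1$.

The derivative of the Bregman term is

$$(\nabla U(\delta)-\nabla U(\bar\delta))^T\omega-e^T\nabla^2U(\bar\delta)\dot{\bar\delta},$$

and $|\dot{\bar\delta}|\le|v|/\sigma$. By (12), the derivative of $W_1$ without its cross term is therefore at most

$$-\beta(|\omega|^2+|\zeta|^2)-\beta'|z|^2+\ell|\omega||e|+O(|\chi_1||v|).$$

For the cross term, Young's inequality gives

$$\begin{aligned}\frac d{dt}e^TM\omega&=(\omega-\dot{\bar\delta})^TM\omega+e^T(-D\omega+\zeta-\tilde P)\\&\le-\frac\sigma2|e|^2+N_1(|\omega|^2+|\zeta|^2)+O(|\chi_1||v|).\end{aligned}$$

Condition (14) says that $\ell^2\le a\sigma\beta/4$, so $\ell|\omega||e|\le\frac\beta4|\omega|^2+\frac{a\sigma}4|e|^2$. Adding the estimates,

$$\dot W_1\le-\frac\beta4|\omega|^2-\beta'|z|^2-\frac{a\sigma}4|e|^2+O(|\chi_1||v|).$$

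One more use of Young's inequality completes the proof. ∎

## V. Optimal turbine-governor control

### A. Distributed controller

Let $\Pi$ be the entrywise projection onto $\mathcal Y$, and let $\rho\ge1$ and $\epsilon>0$ be gains. The buses compute

$$\begin{aligned}\hat y&=\Pi\big(y+\rho\,h(\eta,\theta_g)\big),\\ \lambda_i&=C_i'(\theta_i)+\nu_i(\hat y),\qquad i\in\mathcal V_g,\\ g_i&=\sum_{j\in\mathcal N_i}\big(p_{ij}'(\delta_i-\delta_j)\lambda_i-p_{ji}'(\delta_j-\delta_i)\lambda_j\big)+(\mathcal B\mu(\hat y))_i.\end{aligned} \tag{18}$$

The controller states evolve according to

$$\begin{aligned}\dot\theta_i&=-\kappa_i\omega_i-\epsilon g_i,&&i\in\mathcal V_g,\\ \dot\lambda_i&=-g_i,&&i\in\mathcal V_l,\\ \dot y&=\epsilon(\hat y-y),&&y(0)\in\mathcal Y.\end{aligned} \tag{19}$$

In vector form, $g=L(\delta)^T\lambda+\mathcal B\mu(\hat y)$. On a lossless network the sum in (18) is the consensus term $\sum_j\gamma_k\cos\eta_k\,(\lambda_i-\lambda_j)$. Thus (19) is distributed averaging with measured weights and line tolls.

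The closed-loop vector field is locally Lipschitz and grows at most linearly. Solutions are therefore unique and exist for all time, and $y$ stays in $\mathcal Y$.

**Remark 2 (Information requirements).** A bus uses the prices of its neighbours, and the parameters and angle differences of its own lines. A generator also uses its frequency, cost and limits. Load buses only relay prices. The controller never uses $P_d$, although the angles at a load bus would allow its demand to be inferred. Section VI shows that the optimal prices do depend on these angles.

### B. Stability analysis

We compare the controller signals with their values at $\bar\delta$. Put

$$\bar y=\Pi(y+\rho h(\bar\delta)),\qquad r=\bar y-y,\qquad\bar\lambda=\lambda^\circ(\bar\delta,\bar y),\qquad\bar g=g^\circ(\bar\delta,\bar y),$$

and let $\tilde\lambda=\lambda_l-\bar\lambda_l$ and $\chi=(\chi_1,\tilde\lambda)$. Constants in $O_\rho(\cdot)$ may also depend on $\rho$ and $\varsigma$. The functions of time below are locally Lipschitz, and differential inequalities hold almost everywhere.

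**Lemma 5 (Tracking of prices).** *Let Assumptions 1–3 hold. On $\mathcal M\times\mathcal Y$, the maps $\lambda^\circ$, $g^\circ$ and $\mathcal R$ have Lipschitz constants $O(1)$. Along the closed loop,*

$$v=-\epsilon\bar g+\epsilon\,O_\rho(|\chi|),\qquad\dot y=\epsilon r+\epsilon\,O_\rho(|\chi|). \tag{20}$$

*There is a function $W$, with $W=O_\rho(|\chi|^2)$ and $|\chi|^2=O_\rho(W)$, such that*

$$\dot W\le-\sigma_2|\chi|^2+O_\rho(|v|^2+|\dot y|^2). \tag{21}$$

*The constant $\sigma_2>0$ depends only on $\rho$ and the local bounds.*

*Proof.* Generator prices and tolls are entrywise $O(1)$. The equation $g_l^\circ=0$ and the last bound in (15) then give $\|\lambda^\circ\|_\infty=O(1)$. Since degrees are bounded,

$$|(L(\delta)-L(\delta'))^T\lambda|=O(\|\lambda\|_\infty|\delta-\delta'|). \tag{22}$$

Subtract the equations $g_l^\circ=0$ at two points and use (22) and $\|L_{ll}^{-1}\|_2\le1/\sigma$. This gives the Lipschitz bound for $\lambda^\circ$. Those for $g^\circ$ and $\mathcal R$ follow, because $h$ has Lipschitz constant $O(1)$ and $\|y\|_\infty=O(1)$.

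By (17), both $\hat y-\bar y$ and $\lambda_g-\bar\lambda_g$ are $O_\rho(|e|)$. Applying (22) with $\bar\lambda$ gives

$$g-\bar g=L(\delta)^T\begin{bmatrix}0\\\tilde\lambda\end{bmatrix}+O_\rho(|e|).$$

Since $v_g=-\epsilon g_g$, $v_l=0$ and $\bar g_l=0$, this proves (20).

The load components of the same identity read $g_l=L_{ll}^T\tilde\lambda+O_\rho(|e|)$. Also $|\dot{\bar\lambda}|=O_\rho(|v|+|\dot y|)$. Hence

$$\frac d{dt}\frac12|\tilde\lambda|^2\le-\frac\sigma2|\tilde\lambda|^2+O_\rho(|e|^2+|v|^2+|\dot y|^2).$$

Take $W=W_1+a'|\tilde\lambda|^2$, with $a'>0$ so small that Lemma 4 absorbs the term in $|e|^2$. ∎

We now turn to the cost. Define the capped augmented Lagrangian

$$\mathcal L(\delta,y)=J(\delta)+\max_{y'\in\mathcal Y}\Big(y'^Th(\delta)-\frac1{2\rho}|y'-y|^2\Big).$$

For $y\in\mathcal Y$ it satisfies

$$F(\delta)-\frac{|Y|^2}{2\rho}\le\mathcal L(\delta,y)\le F(\delta). \tag{23}$$

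The multiplier update increases $\mathcal L$. We compensate for this by adding the squared residual:

$$V_s=\mathcal L(\bar\delta,y)+\frac4{\varsigma\rho}|\mathcal R(\bar\delta,y)|^2 .$$

**Lemma 6 (Descent).** *Let Assumptions 1–3 hold, and let $\mathcal D\subset\mathcal M$ be $\varsigma$-regular. There is $\rho^*$, depending only on $\varsigma$ and the local bounds, such that for $\rho\ge\rho^*$ and while $\bar\delta\in\mathcal D$,*

$$\dot V_s\le-\epsilon\sigma_3\big(|\bar g|^2+|r|^2+|\mathcal R|^2\big)+\epsilon N_3|\chi|^2. \tag{24}$$

*Here $\mathcal R=\mathcal R(\bar\delta,y)$, and $\sigma_3,N_3>0$ depend only on $\rho$, $\varsigma$ and the local bounds.*

*Proof.* The maximum in $\mathcal L(\bar\delta,y)$ is attained uniquely at $\bar y$. The envelope theorem and (6) give

$$\dot{\mathcal L}=\bar g^T\dot{\bar\delta}+\frac1\rho r^T\dot y.$$

With $x=(K+L(\bar\delta))^{-1}\bar g$, inequality (15) gives

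$$\bar g^Tx\ge\sigma|x|^2\ge\sigma_1|\bar g|^2,\qquad\sigma_1=\sigma/\sup_\delta\|K+L(\delta)\|^2.$$

By (17) and (20),

$$\dot{\mathcal L}\le-\epsilon\sigma_1|\bar g|^2+\frac\epsilon\rho|r|^2+\epsilon\,O_\rho\big((|\bar g|+|r|)|\chi|\big). \tag{25}$$

Next we bound the residual at $\bar y$. If $h_\alpha(\bar\delta)<0$, then either $\bar y_\alpha=0$ or $r_\alpha=\rho h_\alpha(\bar\delta)$. If $h_\alpha(\bar\delta)>0$, then either $\bar y_\alpha=Y_\alpha$ or $r_\alpha=\rho h_\alpha(\bar\delta)$. It follows from (7) that

$$|\mathcal R(\bar\delta,\bar y)|^2\le|\bar g|^2+\rho^{-2}\|Y\|_\infty^2|r|^2 .$$

Since $\mathcal R$ is affine in $y$, we have $\mathcal R(\bar\delta,\bar y)=\mathcal R+Sr$ with $S=S(\bar\delta)$. For $\rho^2\ge2\|Y\|_\infty^2/\varsigma$, regularity therefore gives

$$2\mathcal R^TSr=|\mathcal R+Sr|^2-|\mathcal R|^2-|Sr|^2\le|\bar g|^2-|\mathcal R|^2-\frac\varsigma2|r|^2 .$$

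By Lemma 5, $\dot{\mathcal R}=S\dot y+O(|\dot{\bar\delta}|)$, with a constant that does not depend on $\rho$. Using (20) and Young's inequality, we find $N_2=O(1)$ such that

$$\frac d{dt}\frac12|\mathcal R|^2\le\epsilon\Big(N_2|\bar g|^2-\frac14|\mathcal R|^2-\frac\varsigma4|r|^2\Big)+\epsilon\,O_\rho(|\mathcal R||\chi|). \tag{26}$$

Add $8/(\varsigma\rho)$ times (26) to (25). If also $\rho\ge16N_2/(\varsigma\sigma_1)$, then

$$\dot V_s\le-\epsilon\Big(\frac{\sigma_1}2|\bar g|^2+\frac1\rho|r|^2+\frac2{\varsigma\rho}|\mathcal R|^2\Big)+\epsilon\,O_\rho\big((|\bar g|+|r|+|\mathcal R|)|\chi|\big).$$

Young's inequality gives (24). ∎

The Lyapunov function of the closed loop is

$$V=V_s+\frac{4\epsilon N_3}{\sigma_2}W .$$

**Theorem 1 (Distributed optimal LFC with constraints).** *Let Assumptions 1–3 hold, and consider (2), (3), (18), (19).*

*(a) Let $\mathcal D\subset\mathcal M$ be closed and $\varsigma$-regular, and let $\rho\ge\rho^*$. There is $\epsilon^*>0$, depending only on $\rho$, $\varsigma$ and the local bounds, with the following property. For $0<\epsilon\le\epsilon^*$, the function $V$ is nonincreasing while $\bar\delta\in\mathcal D$. Every solution with $\bar\delta(t)\in\mathcal D$ for all $t\ge0$ is bounded and satisfies $\omega\to0$ and $(P_m)_g-P(\delta)\to0$. Moreover, $(\delta,y)$ approaches the set of stationary pairs in $\mathcal D\times\mathcal Y$.*

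*(b) If the multiplier states are frozen at $y=0$, no regularity is needed. For each $\rho\ge1$ there is $\epsilon^*>0$, depending only on $\rho$ and the local bounds, such that for $0<\epsilon\le\epsilon^*$ every solution is bounded and $\omega\to0$. Each limit point satisfies $g^\circ(\delta,\hat y)=0$ with $\hat y=\Pi(\rho h(\delta))$. If no cap is reached there, it is a KKT point of (4) with the limits relaxed by $\hat y_\alpha/\rho$.*

*Proof.* (a) By (20),

$$|v|^2+|\dot y|^2=\epsilon^2O_\rho(|\bar g|^2+|r|^2+|\chi|^2).$$

Combining (21) and (24), we obtain for small $\epsilon$

$$\dot V\le-\frac{\epsilon\sigma_3}2\big(|\bar g|^2+|r|^2+|\mathcal R|^2\big)-\epsilon N_3|\chi|^2. \tag{27}$$

The cost $J$ is bounded below and every line has a positive cap. Thus $F$ is bounded below and has bounded sublevel sets. By (23), the bound $V(t)\le V(0)$ confines $\bar\delta$ and $\chi$, and hence the whole state.

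The right side of (27) is then integrable and uniformly continuous in time. By Barbalat's lemma, $\chi\to0$ and $\mathcal R\to0$. The claims follow from (17) and $P_m=\theta+\zeta$.

(b) Now $\dot y=0$, and the computation leading to (25) gives

$$\dot{\mathcal L}\le-\frac{\epsilon\sigma_1}2|\bar g|^2+\epsilon\,O_\rho(|\chi|^2).$$

Repeating the argument with $\mathcal L$ in place of $V_s$ yields boundedness, $\chi\to0$ and $\bar g\to0$. At a limit point where no cap is reached, $h_\alpha\le\hat y_\alpha/\rho$, with equality when $\hat y_\alpha>0$. These are the KKT conditions of the relaxed problem. ∎

### C. Region of attraction

We return to $f=\sin$, with integral gains that may be small. Fix $\hat\eta$ with $\max_k\eta_k^{\max}<\hat\eta<\pi/2$, and let

$$\Omega=\{\delta:|\eta_k|<\hat\eta\text{ for all }k\}.$$

Choose a smooth odd $\tilde f$ that equals $\sin$ on $[-\hat\eta,\hat\eta]$ and satisfies $\frac12\cos\hat\eta\le\tilde f'\le1$ and $|\tilde f''|\le1$. The *auxiliary network* is the one with $\tilde f$ in place of $f$. It coincides with the physical network on $\Omega$ and has the same problem (4). By Lemma 3 it satisfies (13) for any positive $\kappa_i$. In this subsection $\sigma$, $\ell^*$, $\mathcal M$, $\bar\delta$, $W_1$ and $V$ refer to the auxiliary network.

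Theorem 1(b) already shows that, with frozen multipliers and gains set from local bounds, every physical solution that stays in $\Omega$ approaches the equilibria described there. We now treat the exact scheme, with no such assumption on the trajectory.

Define the total overload

$$E(\delta)=\sum_\alpha\max\{h_\alpha(\delta),0\}.$$

Call $\delta\in\mathcal M\cap\Omega$ *blocked* if $E(\delta)>0$ and $E$ is stationary there. This means that $S_0(\delta)x=0$ for some $x$ with entries in $[0,1]$, where $x_\alpha=1$ if $h_\alpha(\delta)>0$ and $x_\alpha=0$ if $h_\alpha(\delta)<0$. At a blocked point no redispatch reduces the overload to first order. Put

$$E^*=\min\Big\{\hat\eta-\max_k\eta_k^{\max},\ \inf\{E(\delta):\delta\text{ blocked}\}\Big\}.$$

Note that $E(\delta)<E^*$ implies $\delta\in\Omega$.

**Theorem 2 (Region of attraction).** *Let $f=\sin$, let Assumptions 1 and 2 hold, and let $\ell\le\ell^*$. For almost every choice of limits with $\eta_k^{\max}<\hat\eta$, we have $E^*>0$ and the following holds.*

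*Let $\mathcal X_0$ be a compact set of initial values $(\delta,\omega_g,\xi,\theta,\lambda_l)$. Suppose that from each of them, the network with decentralized integral control alone, that is (2), (3), (11) with $v=0$, converges to an equilibrium with $E<E^*$. Take a sufficiently large common cap, then a sufficiently large $\rho$, and then a sufficiently small $\epsilon$. Then every solution of (2), (3), (18), (19) starting in $\mathcal X_0\times\mathcal Y$ satisfies $\omega\to0$ and $(P_m)_g-P(\delta)\to0$, and $(\delta,y)$ approaches the set of KKT pairs of (4).*

*Proof.* Take the limits as in Lemma 1. Suppose there were blocked points with $E\to0$. Their vectors $x$ have $\|x\|_\infty=1$. Passing to a limit would give a feasible point $\delta$ and a nonzero $x$, supported on the active constraints, with $S_0(\delta)x=0$. This contradicts regularity, so $E^*>0$.

*Step 1: choice of the cap.* For $v=0$ the vector $\theta+K\delta$ is constant. The limiting equilibrium lies in $\Omega$ and solves (16), so it equals $\bar\delta(0)$. By compactness we can choose

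$$\max_{\mathcal X_0}E(\bar\delta)<E_0<E_1<E^*.$$

The set $\mathcal D=\{\delta\in\mathcal M:E(\delta)\le E_1\}$ is compact, and hence $\varsigma$-regular for some $\varsigma>0$.

For all large common caps $Y_0$, every stationary pair with $\delta\in\mathcal D$ is feasible. Otherwise take infeasible stationary pairs $(\delta^j,y^j)$ with caps $Y_0^j\to\infty$, and put $x^j=y^j/Y_0^j$. Then $\|x^j\|_\infty=1$ and

$$S_0(\delta^j)x^j=-g^\circ(\delta^j,0)/Y_0^j\to0.$$

A limit point $(\delta,x)$ has $S_0(\delta)x=0$, with $x_\alpha=1$ where $h_\alpha(\delta)>0$ and $x_\alpha=0$ where $h_\alpha(\delta)<0$. Thus $\delta$ is either blocked, or feasible and not regular. Both are impossible in $\mathcal D$.

Fix such a cap, large enough that also

$$Y_0(E_1-E_0)>\max_{\mathcal D}J-\min_{\mathcal D}J+1. \tag{28}$$

*Step 2: the initial transient.* Choose $w_0>0$ such that $W_1\le2w_0$ implies $\|\mathcal B^Te\|_\infty<E^*-E_1$. On the set

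$$\mathcal Z=\{E(\bar\delta)\le E_1,\ W_1\le2w_0\}$$

we have $\delta\in\Omega$, so the two networks agree there.

For $v=0$, each physical solution from $\mathcal X_0$ enters $\{W_1<w_0\}$, and it stays there by Lemma 4. By compactness and continuous dependence, all have entered by a common time $T$.

Generator prices and tolls are bounded independently of $\rho$ and $\epsilon$. The linear equation for $\lambda_l$ therefore bounds $\lambda_l$, and hence $g$, on $[0,T]$, uniformly over $\mathcal X_0\times\mathcal Y$. So $|v|$ is at most a constant times $\epsilon$ on that interval. For small $\epsilon$, continuous dependence gives $W_1(T)<w_0$ and $E(\bar\delta(T))<E_0$.

*Step 3: invariance.* Continue from time $T$ with the auxiliary network. By (15),

$$\frac d{dt}\frac12|\lambda_l|^2\le-\sigma|\lambda_l|^2+\mathrm{const}\cdot|\lambda_l|,$$

so $|v|$ remains at most a constant times $\epsilon$. For small $\epsilon$, Lemma 4 gives $W_1(t)<2w_0$ for all $t\ge T$.

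The residual is bounded on $\mathcal D\times\mathcal Y$ independently of $\rho$, and $W(T)$ is bounded independently of $\epsilon$. Take $\rho$ large and then $\epsilon$ small. As long as $\bar\delta\in\mathcal D$, Theorem 1(a) and (23) give

$$F(\bar\delta(t))\le V(T)+\frac{|Y|^2}{2\rho}\le F(\bar\delta(T))+1.$$

Since $F=J+Y_0E$, inequality (28) yields $E(\bar\delta(t))<E_1$. Thus $\bar\delta$ never leaves $\mathcal D$.

The solution stays in $\mathcal Z$ and is therefore the physical solution. Theorem 1(a) and Step 1 complete the proof. ∎

**Remark 3 (Transient overload).** Suppose $\mathcal X_0$ consists of feasible steady states. Then the proof works with $T=0$ and with arbitrarily small $E_1$ and $w_0$. The gains can thus be chosen so that no limit is exceeded by more than a prescribed margin at any time.

### D. Global convergence for control areas

Let $\mathcal V_l=\emptyset$ and $f=\sin$. Each area keeps its angle as a real number, counting full revolutions. We consider the two turbine-governor models of [1], with governor input $u_i$:

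$$T_{mi}\dot P_{mi}=-P_{mi}+u_i, \tag{29}$$

$$T_{si}\dot P_{si}=-P_{si}+u_i,\qquad T_{mi}\dot P_{mi}=-P_{mi}+P_{si}. \tag{30}$$

For (29) we use $u_i=\theta_i-d_i\omega_i$. For (30) we measure the steam power, as in [1], and use

$$u_i=P_{si}+\frac{T_{si}}{T_i'}(\theta_i-d_i\omega_i-P_{si}).$$

This replaces $T_{si}$ by a design constant $T_i'>0$. Both loops have the form (3).

We call the areas *self-sufficient* if, for every $i$,

$$P_i^{\min}+s_i<P_{di}<P_i^{\max}-s_i,\qquad s_i=\sum_{k\ni i}\Big(\frac{\gamma_k(\eta_k^{\max})^3}3+\frac{\psi_k(\eta_k^{\max})^2}2\Big). \tag{31}$$

**Theorem 3 (Global convergence).** *Consider any connected network of control areas with $f=\sin$, arbitrary $\gamma_k>0$ and $\psi_k\ge0$, turbine-governors (29) or (30), and costs satisfying Assumption 1. For almost every choice of the limits, there are gains and caps such that every solution with $y(0)\in\mathcal Y$ satisfies $\omega\to0$ and $P_m-P(\delta)\to0$, and approaches the set of stationary pairs. Every stationary pair respects all line limits. If (31) holds, every stationary pair is a KKT pair of (4).*

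*Proof.* Put $\beta=\frac12\min_iD_i$. The bound $\ell^*$ in (14) tends to infinity with $\sigma$, so we can fix $\sigma$ with $\ell\le\ell^*$. Set

$$\kappa_i=2\sigma+2\sum_{k\ni i}\gamma_k.$$

Then $K+L_0(\delta)\succeq2\sigma I$ for all $\delta$ by diagonal dominance, and Assumption 3 holds.

For (29), choose $d_i=\kappa_iT_{mi}$, which gives $\Theta_i=0$. For (30), choose $d_i=\kappa_i(T_{mi}+T_i')$. Then

$$\Theta_i(s)=-\frac{\kappa_iT_i'T_{mi}s}{(1+T_i's)(1+T_{mi}s)},$$

so $|\Theta_i|\le\kappa_iT_i'$ on the imaginary axis. Assumption 2 holds for small $T_i'$.

By Lemma 1, the set $\mathcal D=\mathbb R^n$ is $\varsigma$-regular for almost all limits. For any caps, Theorem 1(a) now provides $\rho$ and $\epsilon$ for which all solutions approach the stationary pairs. It remains to choose the caps.

Let $\Gamma=\sum_k(\gamma_k+\psi_k)$ and $\bar C=\max_i\sup|C_i'|$. Give the generator constraints a cap $Y_g$, and the line constraints a cap larger than $2(\bar C+Y_g)\Gamma$. At a stationary pair we have $L^T\lambda+\mathcal B\mu=0$, and $\mu_k\eta_k\ge0$ on every line.

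Take a line $k=\{i,j\}$ with $\delta_i>\delta_j$, and let $x$ be the indicator vector of the buses with angle at least $\delta_i$. All terms of $\mu^T\mathcal B^Tx$ are nonnegative, so

$$|\mu_k|\le\mu^T\mathcal B^Tx=-\lambda^TLx\le2(\bar C+Y_g)\Gamma .$$

No line multiplier is at its cap, and hence no line limit is violated.

Now assume (31), and let $s_0>0$ be the smallest slack in those inequalities. For $|t|\le\pi/2$,

$$|\sin t-t\cos t|\le|t|^3/3,\qquad|t\sin t-(1-\cos t)|\le t^2/2.$$

Therefore $|(L\delta)_i-P_{e,i}(\delta)|\le s_i$. If $y_i^+>0$, then $P_i\ge P_i^{\max}$, so $(L\delta)_i\ge s_0$. Likewise, $y_i^->0$ implies $(L\delta)_i\le-s_0$.

Multiplying stationarity by $\delta$ gives $\lambda^TL\delta=-\mu^T\eta\le0$. Consequently

$$s_0\sum_i|\nu_i|\le\nu^TL\delta\le\bar C\,\|L\delta\|_1\le\pi\bar C\Gamma .$$

If $Y_g>\pi\bar C\Gamma/s_0$, no generator multiplier is at its cap either, and the pair is feasible. ∎

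Theorem 3 covers solutions that lose synchronism and slip poles. It uses high local gains, and the generator limits may be exceeded substantially during the transient.

### E. Convergence to local minimizers

A regular KKT point is *nondegenerate* if all active multipliers are positive and the Hessian of $J+y^Th$ on $\mathcal M$, restricted to the tangent space of the active constraints, is nonsingular modulo rotation.

**Corollary 1 (Saddle points are avoided).** *In Theorem 2, or in Theorem 3 under (31), suppose that the costs are twice continuously differentiable and that all KKT points are nondegenerate. Then the gains can be chosen so that each solution considered there converges to a single KKT point. For Lebesgue-almost every initial state, that point is a strict local minimizer of (4).*

*Proof.* The KKT pairs form a compact set of isolated points, so there are finitely many. Limit sets are connected, which gives the first claim. Take the caps larger than all KKT multipliers.

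Let $(\delta^*,y^*)$ be a KKT pair that is not a strict local minimizer, and let $x^*$ be the corresponding equilibrium. The restricted Hessian has a negative eigenvalue. Hence there is a smooth curve $\delta(s)\in\mathcal M$ through $\delta^*$ that keeps the active constraints at zero and satisfies $J(\delta(s))\le J(\delta^*)-2bs^2$ for some $b>0$ and small $s$.

Let $x_s$ be the state with $\bar\delta=\delta(s)$, $y=y^*$ and $\chi=0$. There $\mathcal L=J(\delta(s))$, and $|\mathcal R|$ is at most $|s|$ times a constant independent of $\rho$. For large $\rho$ we obtain $V(x_s)\le V(x^*)-bs^2$.

Near $x^*$ the projection $\Pi$ is affine, so the vector field is $C^1$, and $|V(x)-V(x^*)|$ is at most a constant times $|x-x^*|^2$. Consider the linearization of $(\bar\delta,y)\mapsto(\bar g,r)$. A vector in its kernel leaves the inactive multipliers and the active constraints unchanged and solves the linearized KKT system. By regularity and nondegeneracy it is zero modulo rotation. Thus (27) bounds $\dot V$ by a negative constant times $|x-x^*|^2$ near $x^*$.

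It follows that $V(x^*)-V$ grows at least like $bs^2e^{b't}$, for some $b'>0$, along the solution from $x_s$ while it remains near $x^*$. Let $\mathcal A$ be the Jacobian at $x^*$. Letting $s\to0$ for fixed $t$ shows that $\|e^{\mathcal At}\|\ge\mathrm{const}\cdot e^{b't/2}$ for all $t\ge0$. So $\mathcal A$ has an eigenvalue with positive real part.

By the centre-stable manifold theorem [25, Thm. III.7], all states whose forward orbits stay sufficiently near $x^*$ lie in a $C^1$ submanifold of positive codimension. The backward flow is locally Lipschitz and maps null sets to null sets. The initial states converging to $x^*$ therefore form a null set. ∎

## VI. Case study

Both examples are worked out analytically.

### A. The six-bus network

For a second-order turbine-governor with time constants $T_{si},T_{mi}$ and droop gain $d_i>0$, choose $\kappa_i=d_i/(T_{si}+T_{mi})$. Then $\Theta_i=-\kappa_iT_{si}T_{mi}\,sG_i(s)$. On the imaginary axis,

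$$|\Theta_i|\le\frac{d_iT_{si}T_{mi}}{(T_{si}+T_{mi})^2}\le\frac{d_i}4 .$$

Assumption 2 thus holds whenever $d_i<4D_i$, whatever the time constants. By comparison, the condition in [1] requires $4T_{si}>T_{mi}$ and $D_iT_{si}>T_{mi}$.

The network in [1] has six buses and eleven lossless lines, with $d_i=2$, generator damping at least $3$ and load damping at least $1$. The rule gives $\kappa\approx(0.222,0.177,0.133)$, and Assumption 2 holds with $\beta=0.9$. Theorem 2 therefore applies to this meshed network for almost all line and generator limits.

### B. Why the weights must be measured

Consider three areas in a lossless ring with $\gamma_k=1$, costs $P_i^2/2$ and inactive generator limits. Line $\{1,2\}$ is limited to $30^\circ$ and the other two lines to $65^\circ$. If only line $\{1,2\}$ is congested, with $\delta_1-\delta_2=\pi/6$, the condition $g_3=0$ reads

$$\lambda_3=\frac{\lambda_1\cos x+\lambda_2\cos(x-\pi/6)}{\cos x+\cos(x-\pi/6)},\qquad x=\delta_1-\delta_3 .$$

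For the demand $P_d\approx(0.634,2.5,3.683)$, the KKT conditions hold with $x=\pi/3$, prices $\lambda=P\approx(2,2.5,2.317)$ and toll $\mu\approx0.592$. Condition (9) holds, since $0.5\sin65^\circ<3\cos^265^\circ$. This dispatch is therefore globally optimal.

A controller based on linearized flows would impose $\lambda_3=(\lambda_1+\lambda_2)/2$, and cannot settle at this point. The correct weights vary with $x$, and hence with the demand, so no constant choice works for all demands.

## VII. Conclusions and future research

Averaging prices with the measured power flow Jacobian lets a consensus-based frequency controller enforce line and generator limits on a meshed nonlinear network. An exact augmented Lagrangian of the nonconvex dispatch problem, together with a small multiple of the network energy, is a Lyapunov function. This gives convergence on compact parts of the basin of decentralized integral control, and global convergence for self-sufficient control areas.

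The results have limits that suggest further work. Global optimality is guaranteed only in the cases of Lemma 2. The constraints hold exactly in the limit and may be exceeded during transients. The regularity constant $\varsigma$ can be small for large or nearly degenerate networks, and the bounds on $\epsilon$ and on the losses are likely to be conservative. Finally, voltages were constant and communication was instantaneous. Including voltage dynamics and reactive power prices would extend the approach toward the full AC optimal power flow.
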